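# Hypernuclei production with a covariant coalescence model that needs no formation time

Claude

*Autonomous unpublished manuscript*

**Abstract** The collisional coalescence criterion of Balassa and Wolf is replaced by a weight that depends only on the outgoing worldlines of the baryons and on the wave function of the cluster. For every mass number it is exactly Poincaré invariant, is exactly independent of the cut-off time once the baryons stream freely, and has no fitted parameter. The weight changes sign, which is shown to be unavoidable. Its error decreases as the inverse square root of the number of test particles. For an expanding Gaussian fireball the model reproduces the yield of the interacting quantum system, up to the binding factor, with an explicit error bound. The model is applied to $^3\mathrm H_\Lambda$, $^5\mathrm H_{\Lambda\Lambda}$ and $^6\mathrm{He}_{\Lambda\Lambda}$, and the effect of weakening the $\Lambda\Lambda$ attraction is bounded through measured separation energies.

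## 1 Introduction

Light hypernuclei are one of the few sources of information on the hyperon-nucleon and hyperon-hyperon forces. Heavy-ion collisions at a few GeV produce them abundantly, and yields have been reported up to $^5\mathrm{He}_\Lambda$ [1]. They are usually calculated with thermal models, or with a transport model followed by coalescence [2]. Balassa and Wolf [3] built the coalescence stage of a Boltzmann-Uehling-Uhlenbeck (BUU) calculation from the covariant collision criterion of Kodama et al. [4]. This left a single parameter, a formation time fitted to 28 fm/$c$. They predicted single and double hypernuclei yields, and found that the latter keep their order of magnitude when the $\Lambda\Lambda$ cross section is divided by ten.

Other coalescence models also need a time at which the clusters are formed. Han et al. [5] recently used Wigner functions from few-body calculations, which removes the coalescence radii. Their yields depend on the cut-off time, and they extract it from data for each species, with values between about 40 and 125 fm/$c$. The usual alternative is to apply the criterion at the last collision of the constituents [6,7], and the result then depends on which scatterings are counted.

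In analytic work one often folds the squared wave function with the source of particles of equal velocity [8–10]. This is the smoothness approximation, whose corrections are studied in [11]. Related size factors appear in [12,13]. The formula needs no formation time, but it cannot be applied directly to test particles, which never have equal velocities.

In this work we construct a test-particle weight that converges to this formula and keeps both frame and cut-off independence exactly at any resolution. It uses an $A$-body version of the Kodama impact parameter together with filtered back-projection, the standard inversion method of tomography [14]. Tomography was discussed for measured pair sources in [15], but we know of no such use in cluster formation. All results are analytic, and no transport simulation is reported.

In Sect. 2 we derive the restrictions that free streaming puts on any coalescence criterion. The new model is defined in Sect. 3, where it is also validated against an interacting quantum source. It is applied to hypernuclei in Sect. 4, and Sect. 5 contains the conclusions.

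## 2 BUU final state and the closeness criteria

We set $\hbar=c=1$. At the end of the evolution the baryons are taken to be independent and to move on straight worldlines. Species $a$ has the density $2f_a\,d^3x\,d^3p/(2\pi)^3$, where $f_a$ is a Lorentz scalar that is constant along the worldlines. Except in the Gaussian examples, $f_a$ is assumed to be twice continuously differentiable, with bounded support at a given time. No equilibrium is assumed. Residues bound by the mean field, and the late Coulomb deflection, are left out.

Consider $A$ baryons with masses $m_i$, and let $M=\sum m_i$. From their simultaneous positions we form the center of mass $\mathbf X$, its velocity $\mathbf V$, and the mass-weighted Jacobi vector $\xi$:

$$\xi^2=\sum_i m_i|\mathbf r_i-\mathbf X|^2,\qquad \eta=\frac{d\xi}{dt},\qquad n=\frac{\eta}{|\eta|},\qquad b=\xi-(n\cdot\xi)\,n, \tag{1}$$

where all four vectors have $d=3(A-1)$ components. Free flight sends $\xi$ to $\xi+t\eta$ and leaves $\eta$ and the *impact vector* $b$ unchanged. For a pair in its rest frame, with reduced mass $m_r$, the length $|b|/\sqrt{m_r}$ is the impact parameter used in [3,4].

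Let $F(\xi,\eta,\mathbf V)$ be the density of $A$-tuples, integrated over $\mathbf X$, with the worldlines continued back to $t=0$. A criterion with weight $K$, applied at time $t$, gives the yield

$$N(t)=\int K(\xi,\eta,\mathbf V)\,F(\xi-t\eta,\eta,\mathbf V)\,d\xi\,d\eta\,d^3V. \tag{2}$$

Three restrictions follow from Eq. 2.

*First, every criterion of spatial closeness gives a yield that vanishes at late times.* Suppose that $|K|\le K_*(\xi)$ with $K_*$ integrable. Changing the variable $\eta$ to $y=\xi-t\eta$ gives

$$|N(t)|\le t^{-3(A-1)}\int K_*\,d\xi\int\sup_\eta F(y,\eta,\mathbf V)\,dy\,d^3V. \tag{3}$$

This covers coordinate and momentum cuts, as well as the Wigner functions of exponentially decaying states.

It also covers the model of [3], with bounded cross sections and with the time condition read as $|dt|\le\Delta_C$. Two linked baryons then pass within a bounded distance of each other, at most $\Delta_C$ before or after $t$. Their distance at time $t$ is therefore bounded, and so is $|\xi|$ for a connected cluster. Requiring the cluster to be isolated only lowers the yield, and averaging over the last ten time steps does not change the power. For $A=6$ the yield eventually falls at least as fast as $t^{-15}$.

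Coalescence at the last collision avoids Eq. 3 by using information that is not contained in $f_a$. If every baryon is given a zero-angle collision at a late time $t$, the BUU solution is unchanged, but this prescription turns into Eq. 2.

*Second, a cut-off independent criterion of finite phase-space volume counts only baryons of equal velocity.* Let $K\,d\xi\,d\eta$ be any signed measure whose total variation is bounded uniformly in $\mathbf V$. For $\eta\ne0$ the factor $F$ in Eq. 2 tends to zero as $t\to\infty$. By dominated convergence, $N(t)$ tends to the contribution of the set $\eta=0$. If $N(t)$ is constant, it equals this contribution.

*Third, no non-negative function of the worldlines has the correct volume dependence.* A translation invariant weight that is constant in free flight has the form $K(b,\eta,\mathbf V)$. Take a source of size $\ell$, with $F=(2\pi\ell^2)^{-d/2}e^{-\xi^2/2\ell^2}p(\eta,\mathbf V)$. Integrating $\xi$ along $n$ gives

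$$(2\pi\ell^2)^{(d-1)/2}N=\int K\,e^{-b^2/2\ell^2}\,p\;d^{d-1}b\,d\eta\,d^3V. \tag{4}$$

If $K\ge0$, then $\ell^{d-1}N$ is a non-decreasing function of $\ell$. The same is true for any limit of such criteria. At fixed baryon spectra, however, a bound-state yield must fall as $\ell^{-d}$ in large sources, that is, as the volume to the power $1-A$. A nonzero yield cannot do both.

Simply dropping the time condition from [3] therefore does not solve the problem. A cut-off independent weight for test particles has to take both signs, and it cannot be absolutely integrable over the relative phase space.

## 3 Coalescence model

Let the cluster have spin degeneracy $g$ and internal wave function $\Psi$. We write $\rho(\xi)$ for $|\Psi|^2$, summed over the spin and isospin indices and averaged over the magnetic substates. It is rotation invariant and normalized to one. We assume that $\hat\rho(k)=\int\rho\,e^{-ik\cdot\xi}d\xi$ is $O(|k|^{-d-1})$ at large $k$, as it is for any expansion in a finite Gaussian basis.

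The equal-velocity yield [8–10], which has the form singled out in Sect. 2, is

$$U^0\frac{dN_0}{d^3U}=\frac{gM^3}{(2\pi)^3}\int d^3X\,d\xi\;\rho(\xi)\prod_{i=1}^A f_i(\mathbf r_i,m_iU), \tag{5}$$

where $U$ is the four-velocity of the cluster, and the positions are simultaneous in its rest frame.

The model is defined as follows. For any $A$ test particles of the required species, go to the rest frame of their total four-momentum and evaluate Eq. 1 at any common time. Give the tuple the weight

$$\mathcal W=\frac{g}{2^A}\,(2\pi)^d\,\chi_\varepsilon(\eta)\,w(n,b), \tag{6}$$

$$w(n,b)=\frac{|S^{d-1}|}{|S^{d-2}|}\int_{k\cdot n=0}\frac{d^{d-1}k}{(2\pi)^d}\,|k|\,\hat\rho(k)\,e^{ik\cdot b}, \tag{7}$$

where $|S^j|$ is the area of the unit $j$-sphere, and $\chi_\varepsilon$ is the uniform probability density on the ball $|\eta|\le\varepsilon$. The function $w$ is real, bounded and even in $n$. With $N_T$ test particles per baryon, the yield is estimated as

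$$\hat N=N_T^{-A}\sum\mathcal W, \tag{8}$$

where the sum runs over all ways of filling the $A$ labelled places with distinct test particles. Spectra are obtained by including a smooth bounded function of $U$ in the sum, which changes nothing in what follows. The width $\varepsilon$ is a numerical resolution, like the time step, and is not fitted.

For example, if $\rho=(2\pi a^2)^{-d/2}e^{-\xi^2/2a^2}$, expanding the exponential in Eq. 7 gives

$$w=(2\pi a^2)^{-d/2}\;{}_1F_1\!\left(\frac d2;\frac{d-1}2;-\frac{b^2}{2a^2}\right). \tag{9}$$

This profile replaces the step function of the impact parameter in [3]. It is positive at small $|b|$ and has a negative tail proportional to $|b|^{-d}$.

The main result is the following. *For every $A$ and $\varepsilon$, the weight of each tuple is Poincaré invariant and independent of the cut-off time. If the test particles are a Poisson sample of any distributions $f_a$ allowed in Sect. 2, then for small $\varepsilon$*

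$$\langle\hat N\rangle=N_0+O(\varepsilon^2),\qquad \operatorname{Var}\hat N\le\frac{\text{const}}{N_T}\sum_{c=1}^{A}(N_T\varepsilon^3)^{1-c}. \tag{10}$$

*In particular, for $\varepsilon\propto N_T^{-\alpha}$ with $1/4\le\alpha\le1/3$, the root-mean-square error is $O(N_T^{-1/2})$.* The constants depend on the source and the cluster, but the rate is the same as for a one-particle observable.

To see the invariance, note that the rest frame is fixed by the worldlines up to rotations and space-time translations. Translations, including a change of the evaluation time, leave $\eta$ and $b$ unchanged. Rotations leave $|\eta|$ unchanged, and also $w$, because $\rho$ is rotation invariant.

For the mean we first average Eq. 7 over the direction $n$ at fixed $\xi$. On the plane $k\cdot n=0$ we have $k\cdot b=k\cdot\xi$. If $n$ is uniformly distributed, so is the direction of $k$. The factor $|k|$ and the ratio of areas turn the radial measure of $d-1$ dimensions into that of $d$ dimensions. Hence

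$$\int\frac{dn}{|S^{d-1}|}\,w\big(n,\xi-(n\cdot\xi)n\big)=\int\frac{d^dk}{(2\pi)^d}\,\hat\rho(k)\,e^{ik\cdot\xi}=\rho(\xi). \tag{11}$$

Next we write the phase-space measure in rest-frame variables. Both $d^3p/E$ and, for parallel worldlines, $E\,d^3x$ are invariant. Insert $1=\int d^4P\,\delta^4(P-\sum p_i)$, with $P=M^*U$ and $d^4P=M^{*3}dM^*d^3U/U^0$. This gives

$$\prod_i d^3x_i\,d^3p_i=\frac{d^3U}{U^0}M^{*3}\,\delta^3\Big(\sum\mathbf p_i^*\Big)\prod_i d^3r_i^*\,d^3p_i^*=\frac{d^3U}{U^0}\,j(\eta)\,d^3X\,d\xi\,d\eta, \tag{12}$$

where the stars denote the rest frame and $M^*=\sum E_i^*$.

The last form holds for small $\eta$. Indeed, $\sum E_i^*\mathbf v_i^*=0$ puts the origin in the convex hull of the velocities, so all of them are $O(|\eta|)$. To first order in the velocities, $\eta$ is the momentum conjugate to $\xi$. The change of variables is therefore smooth near $\eta=0$, with $j(0)=M^3$.

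It follows that $\langle\hat N\rangle=\int\chi_\varepsilon(\eta)\,I(\eta,\eta/|\eta|)\,d\eta$, where

$$I(\eta,n)=\frac{g\,j(\eta)}{(2\pi)^3}\int\frac{d^3U}{U^0}\,d^3X\,d\xi\;w(n,b)\prod_i f_i. \tag{13}$$

At fixed $n$ this is twice differentiable in $\eta$, with bounds uniform in $n$, since $w$ is bounded and the supports are bounded. We expand it about $\eta=0$. By Eq. 11, the zeroth-order term gives $N_0$. The term $\eta\cdot\partial_\eta I(0,n)$ is odd under $\eta\to-\eta$, because $w$ is even in $n$, so it integrates to zero. The remainder is $O(\varepsilon^2)$.

The variance of a Poisson sum comes from pairs of tuples that share $c\ge1$ particles. Such a pair contains $2A-c$ particles and carries the factor $N_T^{-2A}N_T^{2A-c}=N_T^{-c}$. The product of its two weights is $O(\varepsilon^{-6(A-1)})$. This product vanishes unless all the velocities lie within $O(\varepsilon)$ of that of a shared particle, which defines a region of measure $O(\varepsilon^{3(2A-c-1)})$. The contribution is thus $O(N_T^{-c}\varepsilon^{-3(c-1)})$, and Eq. 10 is proved.

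To validate the model we compare it with a quantum calculation in which the nuclear forces act inside the source. We use a nonrelativistic fireball with temperature $T=1/\beta$ and flow velocity $h\mathbf x$:

$$f_i=e^{-\beta(e_i-\mu_i)},\qquad e_i=\frac{(\mathbf p_i-m_ih\mathbf x_i)^2}{2m_i}+\frac{m_i\omega^2\mathbf x_i^2}{2}, \tag{14}$$

where $\omega$ sets the size and $\mu_i$ is the chemical potential. Let $\Omega^2=\omega^2+h^2$, so that $R^2=T/(m_N\Omega^2)$ is the squared homogeneity length of the nucleons. Then Eq. 5 becomes

$$N_0=\frac{g\,e^{\beta\sum\mu_i}}{(\beta\omega)^3}\,C,\qquad C=\int\rho(\xi)\,e^{-\xi^2/2m_NR^2}\,d\xi. \tag{15}$$

For this source the dependence on $\varepsilon$ is known exactly. The relative part of $\sum e_i$ is

$$\tfrac12\Omega^2\big(\xi-h\eta/\Omega^2\big)^2+\omega^2\eta^2/2\Omega^2 .$$

The shift of $\xi$ is along $n$ and does not affect $b$. Therefore $\langle\hat N\rangle=N_0\int\chi_\varepsilon\,e^{-\eta^2/2T_{\rm eff}}d\eta$, where $T_{\rm eff}=T\Omega^2/\omega^2$ is the inverse slope of the baryon spectra. This factor does not involve the wave function and can be divided out.

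Now let the baryons interact through any bounded, rotation invariant potential $\mathcal V(\xi)$. It may be a matrix in spin and isospin, so that tensor and local many-body forces are included. Let $\Psi$ be the ground state of $H=-\nabla_\xi^2/2+\mathcal V$, with energy $-B$ below all thresholds, and let $\Pi$ project on this level. To leading order in the fugacities, the number of clusters released at a sudden freeze-out is

$$N_Q=\operatorname{Tr}\Big[\Pi\,e^{-\beta[\sum_i(e_i-\mu_i)+\mathcal V]}\Big], \tag{16}$$

where the $e_i$ are now operators and the trace is over antisymmetrized $A$-body states. *For all such interactions,*

$$N_Q=e^{B/T}\left[\frac{\beta\omega/2}{\sinh(\beta\omega/2)}\right]^3\Big(1+\frac\delta C\Big)N_0, \tag{17}$$

$$|\delta|\le\frac{\lambda^2}{6e}+\frac12\Big(\kappa^2+\frac12\Big)\Big(\beta|h|+\frac23\lambda^2\Big)^2, \tag{18}$$

where $\lambda=\beta\Omega=1/(R\sqrt{m_NT})$, $\kappa=\|D\Psi\|$ and $D=\xi\cdot\nabla+d/2$.

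Since $\beta\omega$ and $\beta|h|$ are at most $\lambda$, both $\delta$ and the correction from the square bracket are $O(\lambda^2)$. The number $\kappa$ does not change when $\Psi$ is rescaled, and $\kappa^2=d/2$ for every Gaussian. The bound on $\delta$ thus does not require the cluster to be smaller than the source.

To derive it we separate the center of mass. Its operator is an oscillator up to a gauge transformation, so its trace is $[2\sinh(\beta\omega/2)]^{-3}$. This gives Eq. 17, with

$$C+\delta=\langle\Psi,e^{-\beta L}\Psi\rangle,\qquad L=G+Q,\qquad G=H+B+ihD,\qquad Q=\tfrac12\Omega^2\xi^2 .$$

Here $L\ge0$, because $L=e^{ih\xi^2/2}(H+B)e^{-ih\xi^2/2}+\omega^2\xi^2/2$.

Put $\phi_s=e^{-sQ}\Psi$, so that $C=\langle\Psi,\phi_\beta\rangle$. The state $\Psi$ and its gradient decay exponentially, so $\phi_s$ is in the domain of $L$. From $(H+B)\Psi=0$ and $De^{-sQ}=e^{-sQ}(D-2sQ)$ we obtain

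$$(H+B)\phi_s=s\Omega^2(D+sQ)\phi_s,\qquad G\phi_s=(s\Omega^2+ih)D\phi_s+s^2\Omega^2Q\phi_s. \tag{19}$$

The Duhamel formula reads $e^{-tL}\Psi=\phi_t-\int_0^te^{-(t-s)L}G\phi_s\,ds$. Using it twice gives the exact identity

$$\delta=-\int_0^\beta\langle\phi_{\beta-s},G\phi_s\rangle\,ds+\int_0^\beta\!ds\int_0^{\beta-s}\!ds'\,\langle G\phi_{s'},e^{-(\beta-s-s')L}G\phi_s\rangle. \tag{20}$$

For the first term let $q=\int\rho\,Qe^{-\beta Q}d\xi$, which lies between $0$ and $1/(e\beta)$. Since $\langle\Psi,(H+B)\phi_\beta\rangle=0$, Eq. 19 gives $\langle\Psi,D\phi_\beta\rangle=-\beta q$. Commuting $D$ with the exponential then gives $\langle\phi_{\beta-s},D\phi_s\rangle=(\beta-2s)q$, and so

$$\langle\phi_{\beta-s},G\phi_s\rangle=\big[\Omega^2s(\beta-s)+ih(\beta-2s)\big]q. \tag{21}$$

Its integral is $\Omega^2\beta^3q/6\le\lambda^2/(6e)$.

For the second term put $y=sQ$. An integration by parts gives

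$$\|D\phi_s\|^2=\|e^{-y}D\Psi\|^2+\int\rho\;4y(1-y)e^{-2y}\,d\xi\le\kappa^2+\tfrac12, \tag{22}$$

because the maximum of $4y(1-y)e^{-2y}$, at $y=1-1/\sqrt2$, is below $1/2$. Also $\|sQ\phi_s\|\le1/e$. Equation 19 therefore implies $\|G\phi_s\|\le(\kappa^2+\frac12)^{1/2}(|h|+2s\Omega^2)$. As $L\ge0$, the double integral is at most

$$\Big(\kappa^2+\frac12\Big)\Big(\frac{\beta^2h^2}{2}+\frac{2\beta|h|\lambda^2}{3}+\frac{\lambda^4}{6}\Big)$$

in absolute value, which proves Eq. 18.

As an illustration take $T=100$ MeV, $R=5$ fm, $h=\omega$ and Gaussian wave functions of any widths. Then $|\delta|<0.02$ for $A=3$ and $|\delta|<0.043$ for $A=6$. The factor $e^{B/T}$ is the known difference between coalescence and thermal yields [16]. It is not contained in Eq. 6, and has to be supplied from the freeze-out temperature of the transport calculation.

Wigner coalescence can be put to the same test. It folds the distributions of Eq. 14 with the Wigner function of $\Psi$. For $\Omega\to0$ the ratio of its yield to $N_0$ tends to $\langle\Psi,e^{\beta\nabla^2/2}\Psi\rangle<1$. For an oscillator state of frequency $\omega_b$ this ratio is $(1+\omega_b/2T)^{-d/2}$, or 0.49 for $A=6$, $\omega_b=20$ MeV and $T=100$ MeV. Even with the binding factor restored, it thus misses Eq. 16 in arbitrarily large sources, where the present model becomes exact. The Wigner formula is exact under a different assumption, namely that the forces produce no correlations before freeze-out.

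## 4 Hypernuclei production

Equations 6–8 apply to hypernuclei without change, and need no $\Lambda N$ or $\Lambda\Lambda$ cross section at the coalescence stage. To obtain closed formulas, we assume that the baryons of each four-velocity $U$ occupy a Gaussian region in their rest frame:

$$f_a(\mathbf r,m_aU)=\bar f_a\exp\left(-\frac{m_a|\mathbf r-\mathbf r_U|^2}{2m_NR^2}\right), \tag{23}$$

where $\bar f_a$, $\mathbf r_U$ and $R$ may depend on $U$. The spectra may be relativistic and non-thermal. For $Y=U^0dN_0/d^3U$, Eq. 5 gives $Y=g\,(Mm_NR^2/2\pi)^{3/2}\,C\prod\bar f_i$.

We describe a hypernucleus as an inert core $c$ with $\nu$ hyperons. Then $\xi^2$ splits into an internal part of the core and a part with $3\nu$ components, and $C$ factorizes. The core factor cancels in the ratio

$$\frac{Y_{c+\nu\Lambda}}{Y_c}=\frac g{g_c}\Big(\frac M{M_c}\Big)^{3/2}\bar f_\Lambda^{\,\nu}\,C_\nu,\qquad \bar f_\Lambda=\frac{Y_\Lambda}2\Big(\frac{2\pi}{m_\Lambda m_NR^2}\Big)^{3/2}, \tag{24}$$

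where $C_\nu$ is the integral of Eq. 15 for the motion of the core and the hyperons. For $^3\mathrm H_\Lambda$, $^5\mathrm H_{\Lambda\Lambda}$ and $^6\mathrm{He}_{\Lambda\Lambda}$ the cores are the deuteron, the triton and $^4$He, and $g/g_c=2/3$, $1$ and $1$. It remains to bound $C_\nu$ without choosing a potential.

For the hypertriton let $v(r)\le0$ be any $\Lambda$-deuteron potential that vanishes for $r>r_0$ and gives the separation energy $B_\Lambda=\gamma^2/2m_r$. The reduced radial function $u\ge0$ obeys

$$[(u'+\gamma u)e^{-\gamma r}]'=2m_rv\,u\,e^{-\gamma r}\le0 .$$

The bracket vanishes beyond $r_0$, so it is non-negative. Hence $u^2e^{2\gamma r}$ is non-decreasing, and constant beyond $r_0$. This means that $u^2$ is a mixture of the densities $2\gamma e^{-2\gamma(r-r')}\theta(r-r')$ with $0\le r'\le r_0$. Folding each of them with the decreasing function $e^{-m_rr^2/2m_NR^2}$ gives

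$$c(r_0)\le C_1\le c(0),\qquad c(r')=\sqrt\pi\,z\,e^{z^2+2\gamma r'}\operatorname{erfc}\Big(z+\frac{\gamma r'}z\Big), \tag{25}$$

where $z=2R\sqrt{m_NB_\Lambda}$. For $B_\Lambda=0.15$ MeV, $r_0=4$ fm and $R=5$ fm this is $0.33<C_1<0.61$.

For the more strongly bound states we take local, central, spin-independent potentials and use the sum-rule inequality of Bertlmann and Martin [17]. Let $E_g$ be the distance from the ground state to the rest of the spectrum. By parity, $\xi_j\Psi$ is orthogonal to $\Psi$ for each component $\xi_j$, so

$$E_g\|\xi_j\Psi\|^2\le\langle\xi_j\Psi,(H+B)\xi_j\Psi\rangle=\tfrac12 .$$

Summing over the $3\nu$ components and applying Jensen's inequality to Eq. 15, we find

$$\exp\Big(-\frac{3\nu}{4m_NE_gR^2}\Big)\le C_\nu\le1. \tag{26}$$

We take $^5\mathrm{He}_\Lambda$ and $^6\mathrm{He}_{\Lambda\Lambda}$ to have no bound excited states, and the $\Lambda\Lambda$ pair to be unbound. The gaps are then the one-hyperon separation energies. They are $E_5=3.12$ MeV [18] and, from $B_{\Lambda\Lambda}=6.91$ MeV [19], $E_6=3.79$ MeV. The hyperon density cancels in the double ratio

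$$\frac{Y(^6\mathrm{He}_{\Lambda\Lambda})\,Y(^4\mathrm{He})}{Y(^5\mathrm{He}_\Lambda)^2}=\frac14\Big(\frac{M_6M_4}{M_5^2}\Big)^{3/2}\frac{C_2}{C_1^2}\simeq0.23\,\frac{C_2}{C_1^2}, \tag{27}$$

where the yields are the direct ones, at a common velocity and a fixed centrality. For $R=5$ fm, Eq. 26 places this ratio between 0.11 and 0.52 for all such potentials. The binding factors change it by less than 1% at $T=100$ MeV. Equation 26 also holds for $^5\mathrm H_{\Lambda\Lambda}$ with a spin-averaged triton-$\Lambda$ potential, but there the gap has to come from a structure calculation.

Finally we turn to the dependence on the $\Lambda\Lambda$ interaction. In [3] the cross section was multiplied by a factor $\mathcal S$. Here we multiply the potential by $\mathcal S\in[0,1]$ at a fixed source, allowing any shape with $\mathcal V_{\Lambda\Lambda}\le0$.

Lowering $\mathcal S$ raises the Hamiltonian. By the min-max principle, the spectrum above the ground state of $^6\mathrm{He}_{\Lambda\Lambda}$ then stays at or above $-E_5$. For the ground state we use the product of two $^5\mathrm{He}_\Lambda$ orbitals as a trial function. The recoil term $\mathbf p_1\cdot\mathbf p_2/M_c$ has zero mean in it by parity, so the ground state lies at or below $-2E_5$. Thus $E_g\ge E_5$ for every $\mathcal S$, and Eq. 26 gives

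$$\exp\Big(-\frac{3}{2m_NE_5R^2}\Big)\le\frac{Y(\mathcal S)}{Y(1)}\le\exp\Big(\frac{3}{2m_NE_6R^2}\Big). \tag{28}$$

For $R=5$ fm the limits are 0.45 and 1.93, even when the attraction is switched off completely. A weak dependence was found numerically in [3] at one beam energy, as a property of that particular criterion. In the present model it follows from two measured separation energies for every source of the form of Eq. 23, and both limits tend to one as the source grows.

## 5 Conclusions

We have constructed a coalescence model for transport calculations that needs neither a formation time nor the positions of the last collisions. The step function of the collision criterion is replaced by the back-projection profile of the squared wave function, evaluated at the $A$-body impact vector. The weight is exactly covariant and cut-off independent, and its error falls as $N_T^{-1/2}$ for every mass number. No closeness criterion at a fixed time can be cut-off independent, and no non-negative weight on the worldlines can have the correct volume dependence. For an interacting Gaussian fireball the deviation from the quantum yield is given by Eqs. 17 and 18.

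The model gives mean yields and spectra. Since its weights are not probabilities, it does not divide an event into fragments, and it neglects the depletion of the baryons, so it is intended for rare clusters. The quantum comparison is restricted to a dilute, nonrelativistic source with sudden freeze-out, and the bounds of Sect. 4 assume an inert core. Absolute excitation functions and a comparison with data will require applying Eq. 8 to transport output, which has not been done here.
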